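\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\wchi}{\widetilde{\chi}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Regularity, induced matchings and the type]{Bounding Castelnuovo-Mumford regularity of graphs via induced matchings and the type}
\author{Claude}
\date{Autonomous unpublished manuscript}

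\begin{abstract}
We prove that the (Castelnuovo-Mumford) regularity of a Cohen-Macaulay graph is at most an absolute constant times the sum of its induced matching number and the logarithm of its Cohen-Macaulay type. The same bound holds for every well-covered graph, if the type is read as the socle dimension of the local cohomology of the edge ring. It extends to all graphs, with a factor that is polynomial in the number of distinct sizes of maximal independent sets. We also show that a flag pseudomanifold without large induced cross-polytopes has a link whose Euler characteristic is doubly exponential in the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a graph $G$ is a homological invariant of its edge ring, and a basic problem is to decide how much of it can be seen in the graph. Katzman~\cite{MK} showed that it is never smaller than the induced matching number $\im(G)$. Equality is known for several classes related to the Cohen-Macaulay property, among them sequentially Cohen-Macaulay bipartite graphs~\cite{VT} and very well-covered graphs~\cite{MMCRTY}. For arbitrary graphs, B\i y\i ko\u{g}lu and Civan proved that $\reg(G)-\im(G)$ is at most the decycling number~\cite{BC1}, and that $\reg(G)/\im(G)$ is at most the maximum degree~\cite{BC2}.

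Some second parameter is unavoidable. Constantinescu, Kahle and Varbaro~\cite{CKV1} observed that the pseudomanifolds of Januszkiewicz and \'Swi\c{a}tkowski~\cite{JS} give well-covered graphs with $\im(G)=1$ and arbitrarily large regularity. For graphs with $\im(G)=1$, the regularity is at most logarithmic in the number of vertices~\cite{DHS}, and at most doubly logarithmic in the Cohen-Macaulay case~\cite{CKV2}. There is also a bound of a different nature, in which the size of the graph plays no role: a \emph{Gorenstein} graph with $\im(G)=1$ has regularity at most four~\cite[Theorem~4]{CKV1}. It was asked in~\cite{CKV2} whether boundedness persists for Cohen-Macaulay graphs.

The Gorenstein condition says that the type of the edge ring is one. We show that the last result is the first case of an inequality which holds for every induced matching number, every type and every graph. Let $R$ be the edge ring of $G$ over a field $\kk$. By the \emph{type} $t(G)$ we mean the dimension of the socle of $\bigoplus_i H^i_{\mathfrak m}(R)$. When $R$ is Cohen-Macaulay this is the usual type, that is, the last Betti number of $R$. Let $p(G)$ be the number of distinct cardinalities of maximal independent sets of $G$. Thus $p(G)=1$ exactly when $G$ is \emph{well-covered}, or equivalently, when its edge ideal is unmixed.

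\begin{thm}\label{thm:main}
For every graph $G$ and every field,
\begin{equation*}
\reg(G)\leq 2^{11}\,p(G)^4\,\big(\im(G)+\log_2 t(G)\big).
\end{equation*}
\end{thm}

\begin{cor}\label{cor:cm}
If $G$ is well-covered, and in particular if $G$ is Cohen-Macaulay, then
$\im(G)\leq\reg(G)\leq 2^{11}(\im(G)+\log_2 t(G))$.
\end{cor}

Hence the induced matching number determines the regularity of an unmixed edge ideal up to a constant factor, unless the type is exponential in the regularity. In particular, the question from~\cite{CKV2} has a positive answer for each fixed type. Moreover, $p(G)\leq t(G)$ holds for all graphs, so the ratio $\reg(G)/\im(G)$ is always bounded by a function of the type alone. Neither summand in Corollary~\ref{cor:cm} can be removed, as disjoint unions of edges and the graphs from~\cite{JS} show. We have not optimized the constant, and we do not know whether the factor $p(G)^4$ is needed or whether $\log_2 t(G)$ is the best possible dependence on the type.

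The guiding idea is due to Nikulin~\cite{VN}, who deduced from the Dehn-Sommerville relations that a simple polytope of high dimension has small faces. It is the source of the Gorenstein bound in~\cite{CKV1}, and it has been used to locate cubical faces of simple polytopes (see~\cite{GK,DFGLZ}). These relations are not available for an arbitrary graph. We replace them by an interpolation argument, which needs only a bound on the Euler characteristics of links and does not require purity. The type supplies such a bound. It also allows us to force the small link obtained in this way to have large regularity.

Section~\ref{sec:prelim} collects notation and background. In Section~\ref{sec:main} we translate the type into a statement about links and prove Theorem~\ref{thm:main}. Section~\ref{sec:bounds} contains sharper bounds for pseudomanifolds and for Gorenstein graphs.

\section{Preliminaries}\label{sec:prelim}

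Graphs are finite and simple, and homology is reduced, with coefficients in a fixed field $\kk$. For a graph $G=(V,E)$, we write $\IE(G)$ for the complex of its independent sets, $\alpha(G)$ for its independence number and $\mis(G)$ for the number of its maximal independent sets. We abbreviate $\wH_j(\IE(G))$ to $\wH_j(G)$, and do likewise for the reduced Euler characteristic $\wchi$. The graph with no vertices has $\IE(G)=\{\emptyset\}$ and $\wH_{-1}(G)=\kk$. An \emph{induced matching} is a set of disjoint edges which forms an induced subgraph, and $\im(G)$ is the largest size of one.

If $\sigma$ is independent and $N_G[\sigma]$ is its closed neighborhood, we call $G_\sigma:=G-N_G[\sigma]$ the \emph{localization} of $G$ at $\sigma$. Its independence complex is the link of $\sigma$ in $\IE(G)$. Its maximal independent sets are the sets $F\setminus\sigma$, where $F$ runs over the maximal independent sets of $G$ containing $\sigma$. In particular $p(G_\sigma)\leq p(G)$.

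Put $S=\kk[x_v\colon v\in V]$ and $R=S/(x_ux_v\colon uv\in E)$. The graph $G$ is called Cohen-Macaulay or Gorenstein when $R$ is so. The \emph{regularity} of $G$ is that of $R$, and Hochster's formula for Betti numbers gives
\begin{equation*}
\reg(G)=\max\{j\colon \wH_{j-1}(G[U])\neq 0\ \text{for some}\ U\subseteq V\}.
\end{equation*}
None of $\reg$, $\im$, $\alpha$ and $\mis$ increases on passing to an induced subgraph. We use the following standard inequality.

\begin{prop}[see~\cite{BC1,DHS}]\label{prop:induction}
For every vertex $v$ of $G$, we have $\reg(G)\leq\max\{\reg(G-v),\reg(G_v)+1\}$.
\end{prop}

\begin{cor}\label{cor:minimal}
Suppose that $\reg(G)\geq k\geq1$, and let $H$ be a minimal induced subgraph with $\reg(H)\geq k$. Then $H$ has an edge, and $\reg(G_v)\geq\reg(H_v)\geq k-1$ for every vertex $v$ of $H$.
\end{cor}
\begin{proof}
Edgeless graphs have regularity zero. Since $\reg(H-v)<k$, Proposition~\ref{prop:induction} gives $\reg(H_v)\geq k-1$, and $H_v$ is an induced subgraph of $G_v$.
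\end{proof}

Consider the $\mathbb Z^V$-graded modules $K^i:=\Ext_S^{|V|-i}(R,S(-1,\ldots,-1))$. By local duality, $K^i$ is the graded dual of $H^i_{\mathfrak m}(R)$. So $t(G)$ is the minimal number of generators of $\bigoplus_iK^i$, and Hochster's formula for local cohomology takes the following form.

\begin{thm}[{see~\cite[Theorem~5.3.8]{BH}}]\label{thm:hochster}
The component $K^i_a$ vanishes unless $a\in\mathbb N^V$ and the support $\sigma$ of $a$ is independent. In that case $\dim_\kk K^i_a=\dim_\kk\wH_{i-|\sigma|-1}(G_\sigma)$.
\end{thm}

In particular, $K^i\neq0$ whenever $G$ has a maximal independent set of size $i$, which gives $p(G)\leq t(G)$.

\begin{defn}
We say that $G$ is \emph{full of rank $d$} if $\alpha(G)=d$ and $\wH_{d-1}(G)\neq0$. An independent $d$-set of such a graph is \emph{essential} if it has a nonzero coefficient in some $(d-1)$-cycle of $\IE(G)$.
\end{defn}

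\begin{lem}\label{lem:full}
Let $G$ be full of rank $d\geq1$. If $\tau$ is contained in an essential set, then $G_\tau$ is full of rank $d-|\tau|$. Furthermore, $G$ has two disjoint essential sets.
\end{lem}
\begin{proof}
Take a $(d-1)$-cycle with a term containing $\tau$. Keep the terms containing $\tau$ and remove $\tau$ from each of them. With the usual signs, this is a nonzero cycle in the top dimension of $\IE(G_\tau)$.

Now choose essential sets $F,F'$ with $|F\cap F'|$ least, and suppose that $v\in F\cap F'$. As $F'$ occurs in a cycle, there is an essential set $F''=(F'\setminus\{v\})\cup\{u\}$ with $u\neq v$. The set $F'\cup\{u\}$ is too large to be independent, so $u$ is adjacent to $v$. Hence $u\notin F$ and $|F\cap F''|<|F\cap F'|$, a contradiction.
\end{proof}

Finally, we need a version of the theorem of Alekseev~\cite{VA} and Farber, Hujter and Tuza~\cite{FHT}, which says that graphs without large induced matchings have few maximal independent sets. We include the short argument.

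\begin{lem}\label{lem:count}
If $\nu\geq1$ and $G$ is a graph on $n\geq2\nu$ vertices with $\im(G)\leq\nu$, then $\mis(G)\leq(2n/\nu)^{2\nu}$.
\end{lem}
\begin{proof}
Fix a vertex $v$. A maximal independent set $F$ is determined by $F\setminus\{v\}$. If $F\setminus\{v\}$ is not maximal in $G-v$, then $v\in F$ and some neighbor $u$ of $v$ has no other neighbor in $F$, so that $F\setminus\{v\}$ is a maximal independent set of $G-N_G[\{u,v\}]$. Therefore
\begin{equation*}
\mis(G)\leq\mis(G-v)+\sum_{u\colon uv\in E}\mis(G-N_G[\{u,v\}]).
\end{equation*}
The number of induced matchings, the empty one included, satisfies this recursion with equality. By induction it is an upper bound for $\mis(G)$ in every graph. An induced matching is determined by its vertex set, so in our case $\mis(G)\leq\sum_{j\leq2\nu}\binom nj\leq(en/2\nu)^{2\nu}$.
\end{proof}

\section{Regularity of graphs and the type}\label{sec:main}

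In this section we prove Theorem~\ref{thm:main}. We first isolate the two properties of the type on which the proof depends.

\begin{defn}
A graph $G$ is \emph{$t$-rooted} if there is a family $\A$ of at most $t$ independent sets, called the \emph{roots}, such that the following hold.
\begin{itemize}
\item[(i)] $|\wchi(G_\rho)|\leq t$ for every independent set $\rho$.
\item[(ii)] Every maximal independent set $F$ contains some $\sigma\in\A$ such that $\wH_{|F|-|\pi|-1}(G_\pi)\neq0$ whenever $\sigma\subseteq\pi\subseteq F$.
\end{itemize}
A set $\sigma$ as in (ii) is a \emph{root of $F$}.
\end{defn}

\begin{prop}\label{prop:rooted}
Every graph $G$ is $t(G)$-rooted. If $G$ is $t$-rooted with roots $\A$, then each localization $G_\tau$ is $t$-rooted with roots
\begin{equation*}
\A_\tau:=\{\sigma\setminus\tau\colon\sigma\in\A\ \text{and}\ \sigma\cup\tau\ \text{is independent}\}.
\end{equation*}
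\end{prop}
\begin{proof}
We identify subsets of $V$ with their indicator vectors. Choose a minimal homogeneous generating set for each $K^i$, so that there are $t(G)$ generators in all. Their degrees lie in $\mathbb N^V$. Let $\A$ consist of those degrees which are indicator vectors; these are independent sets by Theorem~\ref{thm:hochster}.

For an independent set $\rho$, the space $K^i_\rho$ is spanned by the elements $x^{\rho\setminus\sigma}g$, where $g$ is a chosen generator of $K^i$ of some degree $\sigma\subseteq\rho$. Hence $\sum_j\dim\wH_j(G_\rho)=\sum_i\dim K^i_\rho\leq t(G)$, and (i) follows. If $F$ is a maximal independent set, then $K^{|F|}_F\neq0$, so $x^{F\setminus\sigma}g\neq0$ for some generator $g$ of $K^{|F|}$ of degree $\sigma\subseteq F$. For $\sigma\subseteq\pi\subseteq F$, the element $x^{\pi\setminus\sigma}g$ of $K^{|F|}_\pi$ is then nonzero as well, which is (ii).

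For the second claim, (i) is inherited because $(G_\tau)_\rho=G_{\tau\cup\rho}$. If $F$ is a maximal independent set of $G_\tau$ and $\sigma$ is a root of $F\cup\tau$ in $G$, then $\sigma\setminus\tau$ is a root of $F$.
\end{proof}

Localizations will always carry the roots $\A_\tau$. The regularity need not be attained by homology in the top dimension. Our next lemma shows that, when there are few roots, a large part of it is.

\begin{lem}\label{lem:top}
Let $G$ be $t$-rooted and let $s>2\ln t$ be an integer. If $\reg(G)\geq4s\,p(G)$, then some localization of $G$ is full of rank $s$.
\end{lem}
\begin{proof}
We use induction on $p(G)$. Suppose first that some independent set $F$ of size $\alpha(G)$ has a root $\sigma$ with $|F\setminus\sigma|\geq s$. Then $G_\sigma$ is full of rank $|F\setminus\sigma|$, and Lemma~\ref{lem:full} lowers the rank to $s$. We may thus assume that every independent set of size $\alpha(G)$ has fewer than $s$ vertices outside some root.

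We build a random independent set $\tau$ in $4s$ rounds, starting from the empty set and maintaining $\reg(G_\tau)\geq\reg(G)-|\tau|$. Before each round this lower bound is positive. So Corollary~\ref{cor:minimal} provides an edge $uv$ of $G_\tau$ such that adding either $u$ or $v$ to $\tau$ preserves the inequality. We choose between the two by a fair coin.

A root $\sigma$ is independent, so in each round at least one of $u,v$ lies outside $\sigma$. The final value of $|\tau\setminus\sigma|$ therefore stochastically dominates a binomial variable with parameters $4s$ and $1/2$. By Hoeffding's inequality, it is smaller than $s$ with probability at most $e^{-s/2}<1/t$. Consequently, there is an outcome with $|\tau\setminus\sigma|\geq s$ for every root $\sigma$.

By our assumption, this $\tau$ lies in no independent set of size $\alpha(G)$. Thus $1\leq p(G_\tau)\leq p(G)-1$; in particular, the present case does not arise when $p(G)=1$. Since $\reg(G_\tau)\geq4s(p(G)-1)\geq4s\,p(G_\tau)$, the induction hypothesis applies to $G_\tau$.
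\end{proof}

Once a graph is full, we can get rid of its large roots at the cost of half the rank.

\begin{lem}\label{lem:shrink}
Let $1\leq M\leq d$ be integers, and let $G$ be $2^M$-rooted and full of rank $2d$. Then $G$ has a localization which is full of rank $d$ and all of whose roots have fewer than $4M$ vertices.
\end{lem}
\begin{proof}
Call a root \emph{large} if it has at least $4M$ vertices. Let $H$ be a localization of $G$ which is full of rank $r$, where $1\leq r\leq2d$, and let $F,F'$ be disjoint essential sets of $H$.

For a root $\sigma$ of $H$, we count the vertices $v\in F\cup F'$ for which $\sigma\cup\{v\}$ is independent. At most $|\sigma|$ of them belong to $\sigma$. Those in $F\setminus\sigma$ form an independent set together with $\sigma$, so there are at most $r-|\sigma|$ of them, and the same is true for $F'$. The total is at most $2r-|\sigma|$. So if $\sigma$ is large and $v$ is chosen uniformly from $F\cup F'$, then $\sigma\cup\{v\}$ is independent with probability at most $1-4M/2r\leq1-M/d$.

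Large roots of $H_v$ arise only from large roots of $H$. Hence for some $v\in F\cup F'$, passing from $H$ to $H_v$ multiplies the number of large roots by at most $1-M/d$. The graph $H_v$ is full of rank $r-1$. After $d$ such steps, starting from $G$, the number of large roots is at most $2^M(1-M/d)^d\leq(2/e)^M<1$.
\end{proof}

We now come to the substitute for the Dehn-Sommerville relations. It produces a face with a small link, while allowing us to forbid a set of cardinalities for that face.

\begin{prop}\label{prop:euler}
Let $\D$ be a simplicial complex whose faces have at most $d$ vertices, and suppose that $|\wchi(\lk_\D\rho)|\leq t$ for all $\rho\in\D$, where $t\geq1$. Let $B\subseteq\{1,\ldots,d\}$ be a nonempty set with $\min B\geq|B|$. Then some face $\rho$ with $|\rho|\notin B$ is contained in at most $2^{6d}t$ faces of $\D$.
\end{prop}
\begin{proof}
Let $f_k$ be the number of faces with $k$ vertices, and put $a:=\sum_{k\notin B}f_k\geq1$. For every $m\geq0$,
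\begin{equation}\label{eq:moments}
\Big|\sum_k(-1)^k\binom km f_k\Big|=\Big|\sum_{|\rho|=m}\ \sum_{\rho\subseteq F\in\D}(-1)^{|F|}\Big|\leq tf_m,
\end{equation}
because each inner sum equals $\pm\wchi(\lk_\D\rho)$.

Fix $j\in B$, and consider the polynomial $Q(x):=\prod_{i\in B\setminus\{j\}}(x-i)$ of degree $q=|B|-1$. Let $x\in\{0,\ldots,d\}$. The $l$-th smallest distance from $x$ to another element of $\{0,\ldots,d\}$ lies between $\lceil l/2\rceil$ and $l$. It follows that
\begin{equation*}
|Q(x)|\leq D:=\frac{d!}{(d-q)!}\qquad\text{and}\qquad|Q(j)|\geq\lfloor q/2\rfloor!\,\lceil q/2\rceil!\geq\frac{q!}{2^q}.
\end{equation*}
In particular $D/|Q(j)|\leq\binom dq2^q\leq3^d$.

Write $Q(x)=\sum_{m=0}^qc_m\binom xm$. The coefficient $c_m$ is the $m$-th finite difference of $Q$ at zero, so $|c_m|\leq2^dD$. None of $0,\ldots,q$ belongs to $B$, and thus \eqref{eq:moments} gives
\begin{equation*}
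\Big|\sum_k(-1)^kQ(k)f_k\Big|\leq2^dDta.
\end{equation*}
In this sum the terms with $k\in B\setminus\{j\}$ vanish, and those with $k\notin B$ contribute at most $Da$ in absolute value. Therefore $f_j\leq3^d(2^dt+1)a\leq2\cdot6^dta$.

The hypothesis on $B$ implies $2|B|\leq d+1$. Summing over $j\in B$, we find that $\D$ has at most $(d+2)6^dta$ faces. There are then at most $(d+2)12^dta\leq2^{6d}ta$ pairs of faces $\rho\subseteq F$, and the claim follows by averaging over the $a$ faces $\rho$ with $|\rho|\notin B$.
\end{proof}

In the opposite direction, a graph with large regularity and small induced matching number has very many maximal independent sets. The recursion below is modeled on the one in~\cite[Section~4]{CKV2}, which treats top-dimensional cycles when $\im(G)=1$.

\begin{lem}\label{lem:growth}
Let $\nu,d,L$ be positive integers with $2^L\geq2d/\nu$. If $\im(G)\leq\nu$, $\alpha(G)\leq d$ and $\reg(G)\geq8\nu L$, then $\log_2\mis(G)>4\nu2^L\geq8d$.
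\end{lem}
\begin{proof}
For $0\leq k\leq8\nu L$, let $g(k)$ be the least value of $\mis(H)$ over the induced subgraphs $H$ of $G$ with $\reg(H)\geq k$, and put $\varphi(k):=\log_2g(k)$. Let $k\geq1$, and choose $H$ attaining $g(k)$ with the least possible number $n$ of vertices. Then $H$ is a minimal induced subgraph with $\reg(H)\geq k$. By Corollary~\ref{cor:minimal}, each vertex of $H$ lies in at least $g(k-1)$ maximal independent sets of $H$.

Applying this to the two ends of an edge gives $g(k)\geq2g(k-1)$, whence $\varphi(k)\geq k$. Applying it to all vertices gives $d\,g(k)\geq n\,g(k-1)$.

Suppose now that $k>4\nu L$. Then $n\geq k\geq2\nu$, and Lemma~\ref{lem:count} yields $n\geq(\nu/2)g(k)^{1/2\nu}$. Therefore
\begin{equation*}
\varphi(k)-\varphi(k-1)\geq\log_2\frac nd\geq\frac{\varphi(k)}{2\nu}-L\geq\frac{\varphi(k)}{4\nu},
\end{equation*}
where the last step uses $\varphi(k)\geq4\nu L$. Since $1-1/4\nu<2^{-1/4\nu}$, we obtain $\varphi(k)>2^{1/4\nu}\varphi(k-1)$. Iterating this $4\nu L$ times gives $\varphi(8\nu L)>2^L\varphi(4\nu L)\geq4\nu2^L$.
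\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We may assume that $G$ has an edge. Put
\begin{equation*}
p:=p(G),\qquad M:=\max\{\im(G),\lceil\log_2t(G)\rceil\},\qquad d:=2^8p^3M.
\end{equation*}
Since $\im(G)\geq1$, we have $M\leq\im(G)+\log_2t(G)$. It is thus enough to derive a contradiction from $\reg(G)\geq8pd=2^{11}p^4M$. Every localization of $G$ is $2^M$-rooted, has induced matching number at most $M$, and has at most $p$ sizes of maximal independent sets.

By Lemma~\ref{lem:top} with $s=2d$, followed by Lemma~\ref{lem:shrink}, there is a localization $G'$ of $G$ which is full of rank $d$ and whose roots have fewer than $4M$ vertices.

{\bf Claim 1.} There is a localization $H$ of $G'$ in which every maximal independent set has at least $d/p$ vertices.

\emph{Proof of Claim 1.} Let $i_1<\cdots<i_l=d$ be the sizes of the maximal independent sets of $G'$, and put $i_0:=-1$. As $l\leq p$, some difference $i_{j+1}-i_j$ exceeds the integer $d/p$. Take any independent set $\tau$ of $G'$ with $i_j+1$ vertices, and let $H:=G'_\tau$. A maximal independent set of $G'$ containing $\tau$ has at least $i_{j+1}$ vertices, so at least $d/p$ of them lie outside $\tau$. This proves the claim.

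We note that $\alpha(H)\leq d$ and that the roots of $H$ still have fewer than $4M$ vertices. Set $u:=76pM$, and let $B$ be the set of integers $k$ such that $|F|-u<k\leq|F|$ for some maximal independent set $F$ of $H$.

{\bf Claim 2.} Every independent set $\rho$ of $H$ with $|\rho|\notin B$ is contained in more than $2^{8d}$ maximal independent sets of $H$.

\emph{Proof of Claim 2.} Choose a maximal independent set $F\supseteq\rho$ and a root $\sigma$ of $F$, and put $\pi:=\rho\cup\sigma$. Since $|\rho|\notin B$, we have $|F|-|\rho|\geq u$. The defining property of a root now gives
\begin{equation*}
\reg(H_\pi)\geq|F|-|\pi|\geq u-4M\geq72pM.
\end{equation*}
Moreover $2^{9p}\geq2^9p^3=2d/M$. So Lemma~\ref{lem:growth} applies to $H_\pi$ with $\nu=M$ and $L=9p$, and it shows that $\mis(H_\pi)>2^{8d}$. As $\rho\subseteq\pi$, the claim follows.

On the other hand, $|B|\leq pu=76p^2M$, while Claim 1 gives
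\begin{equation*}
\min B>d/p-u\geq180p^2M.
\end{equation*}
Hence Proposition~\ref{prop:euler} applies to $\IE(H)$. It provides an independent set $\rho$ with $|\rho|\notin B$ which is contained in at most $2^{6d+M}\leq2^{7d}$ independent sets of $H$. This contradicts Claim 2.
\end{proof}

\section{Bounding the regularity of pseudomanifolds and Gorenstein graphs}\label{sec:bounds}

The logarithm in Theorem~\ref{thm:main} comes from Lemmas~\ref{lem:top} and~\ref{lem:shrink}. Neither lemma is needed when every maximal independent set is essential, and then the dependence becomes doubly logarithmic. This is the case, over the field with two elements, whenever $\IE(G)$ is a pseudomanifold without boundary. Recall that an induced matching of size $\nu$ in $G$ is the same as an induced copy of the boundary of the $\nu$-dimensional cross-polytope in $\IE(G)$.

\begin{thm}\label{thm:pseudo}
Let $G$ be full of rank $d\geq1$, and suppose that all of its maximal independent sets are essential. Put $\nu:=\im(G)$. If $d\geq144\nu$, then there is an independent set $\rho$ such that
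\begin{equation*}
\log_2t(G)\geq\log_2|\wchi(G_\rho)|>\nu\,2^{\lfloor d/16\nu\rfloor}.
\end{equation*}
\end{thm}
\begin{proof}
Let $b$ be the maximum of $|\wchi(G_\rho)|$ over all independent sets $\rho$. We have $1\leq b\leq t(G)$ by Proposition~\ref{prop:rooted}. Apply Proposition~\ref{prop:euler} with $B=\{k\colon d/2<k\leq d\}$. It gives an independent set $\tau$ with $|\tau|\leq d/2$ and $\mis(G_\tau)\leq2^{6d}b$.

Put $L:=\lfloor d/16\nu\rfloor\geq9$, so that $2^L\geq32(L+1)>2d/\nu$. By Lemma~\ref{lem:full}, we have $\reg(G_\tau)\geq d/2\geq8\nu L$. Lemma~\ref{lem:growth} now yields $\log_2b>4\nu2^L-6d\geq\nu2^L$.
\end{proof}

For $\nu=1$, the number of facets of such a complex is doubly exponential in $d$ by~\cite[Section~4]{CKV2}. Theorem~\ref{thm:pseudo} says that growth of this kind survives in the alternating sum of the face numbers of some link.

We turn to type one, where the Dehn-Sommerville relations hold exactly and the constant can be made small. Isolated vertices do not affect $\reg(G)$, $\im(G)$ or the Gorenstein property, so we may discard them. A graph without isolated vertices is Gorenstein if and only if every link in $\IE(G)$, including $\IE(G)$ itself, has the homology of a sphere of its own dimension. In this case $\reg(G)=\alpha(G)=:d$, and the $h$-vector of $\IE(G)$ satisfies $h_0=1$ and $h_i=h_{d-i}\geq0$ (see~\cite[Chapter~5]{BH}). We define
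\begin{equation*}
\var(G):=\frac{\sum_i(i-d/2)^2h_i}{\sum_ih_i}.
\end{equation*}
The proof below combines the count of codimension two faces used in~\cite{VN,CKV1} with Tur\'an's theorem.

\begin{prop}\label{prop:gorenstein}
If $G$ is a Gorenstein graph without isolated vertices and $d=\reg(G)\geq2$, then
\begin{equation*}
\im(G)\geq\frac{d^2}{6d-20\var(G)}\qquad\text{and}\qquad\reg(G)\leq6\im(G)-2.
\end{equation*}
\end{prop}
\begin{proof}
Let $F$ be a facet of $\IE(G)$. For each $v\in F$, there is a unique vertex $v'\neq v$ such that $(F\setminus\{v\})\cup\{v'\}$ is a facet, and $v$ is the only neighbor of $v'$ in $F$. So $C_F:=G[\{v'\colon v\in F\}]$ has $d$ vertices. Any independent set of $C_F$ gives an induced matching made of edges $vv'$, and hence $\alpha(C_F)\leq\nu:=\im(G)$.

For distinct $v,w\in F$, the link of $F\setminus\{v,w\}$ is a cycle of length at least four, which contains the path $v',w,v,w'$. Therefore $v'w'$ is an edge of $C_F$ exactly when this cycle has length at least five. Let $n_m$ be the number of faces with $d-2$ vertices whose link is an $m$-cycle, and let $f=\sum_ih_i$ be the number of facets. Then
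\begin{equation*}
\sum_mmn_m=\binom d2f,\qquad\sum_mn_m=\sum_i\binom{d-i}2h_i=\frac f2\Big(\frac{d^2}4-\frac d2+\var(G)\Big).
\end{equation*}
It follows that
\begin{equation*}
\sum_F|E(C_F)|=\sum_{m\geq5}mn_m\leq5\sum_m(m-4)n_m=f\Big(\frac{5d}2-10\var(G)\Big).
\end{equation*}
Thus some $C_F$ has $e\leq5d/2-10\var(G)$ edges. Tur\'an's theorem gives $\nu\geq d^2/(d+2e)$, which is the first inequality.

By the same theorem, $e\geq\sum_{j=1}^\nu\binom{d_j}2$ for some nonnegative integers $d_j$ with sum $d$. Since $\binom x2\geq5x-15$ for every integer $x\geq0$, we get $e\geq5d-15\nu$, and so $d\leq6\nu-4\var(G)$. As $h_0=1$, the variance is positive, and it exceeds $1/4$ when $d\geq3$ is odd. The first fact excludes $d=6\nu$ and the second excludes $d=6\nu-1$.
\end{proof}

When $\im(G)=1$, the second inequality is the bound of~\cite{CKV1}. The first one is attained by four families. The graphs $K_2$, $C_5$ and the complements of the graphs of the icosahedron and the $600$-cell have induced matching number one, and their $h$-vectors are $(1,1)$, $(1,3,1)$, $(1,9,9,1)$ and $(1,116,366,116,1)$. Each of them satisfies $d^2=6d-20\var(G)$. Since $d$, $\im$ and $\var$ are additive over disjoint unions, equality holds for any number of disjoint copies of one of these graphs. In particular, the supremum of $\reg(G)/\im(G)$ over Gorenstein graphs lies between four and six.

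For triangle-free Cohen-Macaulay graphs, the type can be dropped from Corollary~\ref{cor:cm} altogether.

\begin{cor}
If $G$ is a triangle-free Cohen-Macaulay graph with at least one edge, then $\im(G)\leq\reg(G)\leq6\im(G)-2$.
\end{cor}
\begin{proof}
We may assume that $d:=\reg(G)\geq2$. The description of regularity by local cohomology and Theorem~\ref{thm:hochster} give a localization $H$ with $\wH_{d-1}(H)\neq0$. By Reisner's criterion, all links in $\IE(G)$ have homology only in their top dimension, so $H$ is full of rank $d$. The vertices that extend a given independent $(d-1)$-set of $H$ are pairwise adjacent, and so there are at most two of them.

Any two facets of a Cohen-Macaulay complex are joined by a chain of facets in which consecutive ones meet in codimension one. It follows that a top cycle of a link in $\IE(H)$ is determined by its coefficient on any one facet. Hence every facet of $\IE(H)$ is essential, and by Lemma~\ref{lem:full} the top homology of every link is one-dimensional. Thus $H$ is Gorenstein and has no isolated vertices, and Proposition~\ref{prop:gorenstein} gives $d\leq6\im(H)-2\leq6\im(G)-2$.
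\end{proof}

\end{document}
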